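\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^n}
\newcommand{\RM}{\mathbb R^m}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\Tpi}{T_{\Pi\mathbf b}}
\newcommand{\Mlog}{\mathcal M_{L(\log L)}}
\newcommand{\av}[1]{\langle #1\rangle_Q}

\begin{document}

\title[Iterated commutators by averaging]
{End-point estimates for iterated commutators by averaging over constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the strong type and sharp end-point estimates,
with multiple weights, for iterated commutators of multilinear
Calder\'on-Zygmund operators, due to P\'erez, Pradolini, Torres and
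Trujillo-Gonz\'alez. The commutator is bounded pointwise by an average, over
constants $c_j$, of the operator itself applied to the functions
$(c_j-b_j)f_j$. Both estimates then follow from the weighted inequalities for
the operator, with no further use of its kernel and no induction on the order
of the commutator.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T$ be a linear Calder\'on-Zygmund operator and let $b\in BMO$. By a
theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutator
$[b,T]f=bTf-T(bf)$ is bounded on $L^p(\RN)$ when $1<p<\infty$. It need not be
of weak type $(1,1)$, and P\'erez \cite{P} found the substitute, a
distributional inequality governed by
$$
\Phi(t)=t(1+\log^+t).
$$

For the $m$-linear Calder\'on-Zygmund operators of Grafakos and Torres
\cite{GT}, commutators in a single entry were treated in \cite{PT} and
\cite{LOPTT}. The second of these papers also introduced the classes
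$A_{\vec P}$ of multiple weights, which are recalled in
Section~\ref{background}. Commuting in every entry, with symbols
$\bb=(b_1,\dots,b_m)\in BMO^m$, produces the iterated commutator
\begin{equation}\label{def}
\Tpi(\ff)(x)=T\big((b_1(x)-b_1)f_1,\dots,(b_m(x)-b_m)f_m\big)(x).
\end{equation}
The right-hand side is understood by multilinear expansion. It is well defined
when the components of $\ff=(f_1,\dots,f_m)$ are bounded and compactly
supported. We assume this until the end of Section~\ref{endpoint}, where the
operator and its estimates are extended to general $\ff$.

The purpose of this article is to give a simpler proof of the two main results
of P\'erez, Pradolini, Torres and Trujillo-Gonz\'alez \cite{PPTT}. In both of
them $T$ is an $m$-linear Calder\'on-Zygmund operator and $\bb\in BMO^m$.

\begin{theorem}\label{strong}
Suppose that $1<p_1,\dots,p_m<\infty$, $1/p=\sum_j1/p_j$ and
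$\vec w\in A_{\vec P}$. Then, with $C$ independent of $\bb$ and $\ff$,
\begin{equation}\label{eq:strong}
\|\Tpi(\ff)\|_{L^p(\nu_{\vec w})}\le
C\prod_{j=1}^m\|b_j\|_{BMO}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}
\end{theorem}

Write $\Phi^{(k)}$ for the $k$-th iterate of $\Phi$, with $\Phi^{(0)}(t)=t$.

\begin{theorem}\label{weak}
Suppose that $\vec w\in A_{\vec 1}$. Then, with $C$ depending on $\bb$ but not
on $\ff$ or $t>0$,
\begin{equation}\label{eq:weak}
\nu_{\vec w}\big(\{|\Tpi(\ff)|>t^m\}\big)\le
C\prod_{j=1}^m\left(\int_{\RN}\Phi^{(m)}\Big(\frac{|f_j|}{t}\Big)\,w_j\,dx\right)^{1/m}.
\end{equation}
The statement becomes false if $\Phi^{(m)}$ is replaced by $\Phi^{(k)}$ with
$k<m$.
\end{theorem}

We settle the last assertion first, by running the bilinear example of
\cite{PPTT} for arbitrary $m$ and $n$. Let $T$ be the $m$-linear Riesz
transform (see \cite{GT,LOPTT}) with principal value kernel
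$$
K(x,y_1,\dots,y_m)=\frac{(x-y_1)\cdot e_1}{\big(\sum_j|x-y_j|^2\big)^{(mn+1)/2}} .
$$
Take $t=1$, $w_j=1$ and $b_j(x)=\log|x|$. With $B$ the unit ball, let
$f_1=s^m\chi_B$ and $f_j=\chi_B$ for $j\ge2$. For $R\ge4$ put
$E=\{R<|x|<2R,\ x\cdot e_1>|x|/2\}$. If $x\in E$ and all $y_j\in B$, then
$K\gtrsim R^{-mn}$ and $b_j(x)-b_j(y_j)\ge\log R$. Hence
$\Tpi(\ff)\gtrsim(sR^{-n}\log R)^m$ on $E$. Choose $s=C_0R^n/\log R$, where
$C_0=C_0(m,n)$ is so large that $\Tpi(\ff)>1$ on $E$. Then \eqref{eq:weak}
with $\Phi^{(k)}$ would give, for large $R$,
$$
R^n\approx|E|\lesssim\Phi^{(k)}(s^m)^{1/m}\approx s(\log s)^{k/m}
\approx R^n(\log R)^{k/m-1},
$$
which forces $k\ge m$.

\medskip

The proof of the estimates in \cite{PPTT} starts from the sharp maximal
function of $\Tpi(\ff)$. This is bounded by splitting each $f_j$ and using the
regularity of the kernel. The bound contains all commutators of lower order,
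which are removed by repeated use of the strong and weak Fefferman-Stein
inequalities, each under an a priori finiteness condition. A later route is
sparse domination, developed for commutators in \cite{LOR} and for
multilinear commutators in \cite{KO}; see \cite{TX} for the resulting weighted
inequalities. It requires a stopping time construction that keeps track of the
symbols, followed by estimates for $2^m$ types of sparse operators. For linear
operators, sparse bounds can also be passed to commutators through convex body
domination \cite{H,LL}.

The argument given here needs none of these steps. For fixed $x$,
$$
T\big((c_1-b_1)f_1,\dots,(c_m-b_m)f_m\big)(x)
$$
is affine in each $c_j$. Its value \eqref{def} at $c=\bb(x)$ is therefore
controlled by its average in $c$ against $(1+|\bb(x)-c|)^{-N}$. For fixed $c$,
on the other hand, multiplication by this density preserves the weight classes,
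uniformly in $c$. So we may apply a weighted inequality for $T$ and then
integrate in $c$. No estimate for a commutator, of any order, is quoted.

The closest earlier idea is the conjugation method of \cite{CRW}, which also
absorbs the symbol into the weight. It gives Theorem~\ref{strong} for $p>1$
\cite{BMMST}, and the full range after extrapolation \cite{LMO}. Conjugation
multiplies $f_j$ by an exponential of $b_j$, and this costs a power of local
integrability. The factor $c_j-b_j$ costs only a logarithm, which is why the
present method reaches the end-point.

Section~\ref{background} lists the results that we quote.
Section~\ref{strongsec} contains the two lemmas just described and the proof of
Theorem~\ref{strong}. In Section~\ref{endpoint} we follow \cite{PPTT} in
comparing $\Tpi$ with a maximal function $\Mlog$. The two intermediate results
there, Theorems~\ref{CF} and~\ref{max}, are from that paper, and both are given
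shorter proofs.

\section{Background definitions and estimates}\label{background}

Cubes are open, with sides parallel to the axes, and
$\av{g}=|Q|^{-1}\int_Qg$. Weights are positive and finite almost everywhere,
and infima of functions are essential infima. We write $X\lesssim Y$ for
$X\le CY$, and $X\approx Y$ when also $Y\lesssim X$. These constants never
depend on $\ff$, on a cube, or on the parameter $c\in\RM$.

\subsection{Orlicz norms and maximal functions}
The function $\Phi$ is increasing and convex, and it satisfies $\Phi(t)\ge t$
and $\Phi(st)\le\Phi(s)\Phi(t)$. Its iterates inherit these four properties,
and $\Phi^{(k)}(t)\approx t(1+\log^+t)^k$. Put
$$
\|f\|_{\Phi,Q}=\inf\{\lambda>0:\av{\Phi(|f|/\lambda)}\le1\},
$$
so that $\av{|f|}\le\|f\|_{\Phi,Q}\le\|f\|_\infty$. We use two standard
consequences of the John-Nirenberg inequality: for $0<r<\infty$,
\begin{equation}\label{JN}
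\av{|b-\av b|^r}\lesssim\|b\|_{BMO}^r,\qquad
\av{|b-\av b|\,|f|}\lesssim\|b\|_{BMO}\|f\|_{\Phi,Q}.
\end{equation}
Besides the Hardy-Littlewood maximal function $Mg(x)=\sup_{Q\ni x}\av{|g|}$,
we need
$$
\mathcal M(\ff)(x)=\sup_{Q\ni x}\prod_{j=1}^m\av{|f_j|},\qquad
\Mlog(\ff)(x)=\sup_{Q\ni x}\prod_{j=1}^m\|f_j\|_{\Phi,Q}.
$$

\subsection{Muckenhoupt weights}
The classes $A_q$, $1<q<\infty$, and $A_1$ are defined by the finiteness of
$$
[w]_{A_q}=\sup_Q\av{w}\av{w^{1-q'}}^{q-1},\qquad
[w]_{A_1}=\sup_Q\frac{\av w}{\inf_Qw}.
$$
Directly from the definitions,
\begin{equation}\label{factor}
[w^{1-q'}]_{A_{q'}}=[w]_{A_q}^{q'-1},\qquad
[wv^{1-q}]_{A_q}\le[w]_{A_1}[v]_{A_1}^{q-1}.
\end{equation}
The following facts are classical; see \cite[Chapter 7]{G}. In the first two,
the constants and the exponent $r$ depend only on $n$, $q$ and an upper bound
for the characteristic of $w$.
\begin{itemize}
\item[(W1)] If $w\in A_q$ with $1<q<\infty$, then $M$ is bounded on $L^q(w)$,
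and $\av{w^r}^{1/r}\lesssim\av w$ for some $r>1$.
\item[(W2)] If $w\in A_1$, then $w(3Q)\lesssim w(Q)$ and
$w(\{Mg>1\})\lesssim\int_{\{|g|>1/2\}}|g|\,w$.
\item[(W3)] (Coifman-Rochberg) If $0<Mg<\infty$ almost everywhere, then
$[(Mg)^{1/2}]_{A_1}\le C_n$.
\end{itemize}

\subsection{Multiple weights}
Let $\vec P=(p_1,\dots,p_m)$ with $1<p_j<\infty$, and let $1/p=\sum_j1/p_j$.
Given $\vec w=(w_1,\dots,w_m)$, put $\nu_{\vec w}=\prod_jw_j^{p/p_j}$. The class
$A_{\vec P}$ is defined by
$$
[\vec w]_{A_{\vec P}}=\sup_Q\av{\nu_{\vec w}}^{1/p}
\prod_{j=1}^m\av{w_j^{1-p_j'}}^{1/p_j'}<\infty .
$$
By \cite[Theorem 3.6]{LOPTT}, this condition implies
\begin{equation}\label{components}
\nu_{\vec w}\in A_{mp},\qquad w_j^{1-p_j'}\in A_{mp_j'}\quad(1\le j\le m).
\end{equation}
When all $p_j=1$ we have $\nu_{\vec w}=\prod_jw_j^{1/m}$, and
$\vec w\in A_{\vec1}$ means that
\begin{equation}\label{A1}
\av{\nu_{\vec w}}\lesssim\prod_{j=1}^m\big(\inf_Qw_j\big)^{1/m}
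\quad\text{for all cubes }Q.
\end{equation}
The product is at most $\inf_Q\nu_{\vec w}$, so in this case
$\nu_{\vec w}\in A_1$.

\subsection{Calder\'on-Zygmund operators}
As in \cite{GT}, an $m$-linear Calder\'on-Zygmund operator maps
$L^{p_1}\times\dots\times L^{p_m}$ boundedly into $L^p$ whenever
$1<p_j<\infty$ and $1/p=\sum_j1/p_j$. Off the intersection of the supports of
its arguments it is given by a kernel $K(y_0,\dots,y_m)$. With
$D=\sum_{k,l}|y_k-y_l|$ and some $\varepsilon>0$, this kernel is $O(D^{-mn})$,
and it changes by $O(|z|^\varepsilon D^{-mn-\varepsilon})$ when one variable
$y_j$ is translated by $z$ with $|z|\le\frac12\max_k|y_j-y_k|$. The kernel will
enter only through the two basic weighted inequalities for $T$ itself.

\begin{theorem}[{\cite[Corollaries 3.8 and 3.9]{LOPTT}}]\label{known}
Let $g_1,\dots,g_m$ be bounded and compactly supported. If $0<p<\infty$ and
$w\in A_q$ for some $1<q<\infty$, then
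\begin{equation}\label{TCF}
\|T(\bg)\|_{L^p(w)}\le C\|\mathcal M(\bg)\|_{L^p(w)}.
\end{equation}
If $1<p_j<\infty$, $1/p=\sum_j1/p_j$ and $\vec w\in A_{\vec P}$, then
\begin{equation}\label{TAP}
\|T(\bg)\|_{L^p(\nu_{\vec w})}\le C\prod_{j=1}^m\|g_j\|_{L^{p_j}(w_j)}.
\end{equation}
For fixed $T$ and fixed exponents, the constants depend only on upper bounds
for $[w]_{A_q}$ and $[\vec w]_{A_{\vec P}}$, respectively.
\end{theorem}

The explicit dependence in \eqref{TAP} can be found in \cite{CR,LN}, but only
uniformity is needed here. Both inequalities remain true for all
$g_j\in L^{2m}$. Indeed, the truncations
\begin{equation}\label{trunc}
g_j^{[k]}=g_j\chi_{\{|x|\le k,\ |g_j|\le k\}}
\end{equation}
satisfy $|g_j^{[k]}|\le|g_j|$ and $T(\bg^{[k]})\to T(\bg)$ in $L^2$, so Fatou's
lemma applies along a subsequence.

\section{Proof of Theorem \ref{strong}}\label{strongsec}

The commutator is linear in each $b_j$ and vanishes if some $b_j$ is constant.
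Throughout this section we may therefore assume that the $b_j$ are real and
that $\|b_j\|_{BMO}\le1$. For $c\in\RM$ define
$$
\ff^c=\big((c_1-b_1)f_1,\dots,(c_m-b_m)f_m\big),\qquad u_c(x)=1+|\bb(x)-c|.
$$
The components $f_j^c$ belong to $L^{2m}$ by \eqref{JN}, and
$|f_j^c|\le u_c|f_j|$. By translation invariance,
\begin{equation}\label{mass}
\int_{\RM}u_c(x)^{-m-1}\,dc=C_m<\infty\qquad\text{for every }x.
\end{equation}

The pointwise estimate on which everything rests is the following.

\begin{lemma}\label{average}
Let $0<p<\infty$ and $N>m$. Then, for almost every $x$,
$$
|\Tpi(\ff)(x)|^p\le C_{m,N}\int_{\RM}|T(\ff^c)(x)|^p\,u_c(x)^{-N}\,dc .
$$
\end{lemma}

\begin{proof}
Expand $T(\ff^c)$ by multilinearity as a polynomial in $c$, and fix
finite-valued representatives of its $2^m$ coefficients. This makes
$T(\ff^c)(x)$ jointly measurable. Fix $x$, and put $F(c)=T(\ff^c)(x)$ and
$a=\bb(x)$. Then $F(a)=\Tpi(\ff)(x)$ by \eqref{def}. Since $F$ is affine in each
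variable, $F(a)$ is the mean of the $2^m$ numbers
$F(a_1\pm z_1,\dots,a_m\pm z_m)$, for any $z\in\RM$. Consequently
$$
|F(a)|^p\le\sum_{\pm}|F(a_1\pm z_1,\dots,a_m\pm z_m)|^p.
$$
Multiply by the integrable function $(1+|z|)^{-N}$ and integrate in $z$. Each
term on the right gives $\int|F(c)|^p(1+|c-a|)^{-N}dc$.
\end{proof}

The second lemma says that powers of $u_c$ can be taken out of weighted
averages. It is a variant of the known fact that a positive function which lies
in $BMO$ together with its reciprocal belongs to every $A_q$ with $q>1$
(see \cite{JN}).

\begin{lemma}\label{weights}
Let $v\in A_q$, $1<q<\infty$, and let $s\in\mathbb R$. Then, for all cubes $Q$
and all $c\in\RM$,
$$
\av{v\,u_c^s}\approx\av{v}\av{u_c}^s .
$$
The constants depend only on $m,n,q,s$ and an upper bound for $[v]_{A_q}$.
\end{lemma}

\begin{proof}
Write $u=u_c$. From $|u(x)-u(y)|\le\sum_j|b_j(x)-b_j(y)|$ we get
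$\|u\|_{BMO}\le2m$. Since $u\ge1$, both $u/\av u$ and $\av u/u$ are at most
$1+|u-\av u|$. With $r$ as in (W1), H\"older's inequality and \eqref{JN} give
$$
\av{vu^s}\le\av u^s\,\av{v^r}^{1/r}\,
\big\langle(1+|u-\av u|)^{|s|r'}\big\rangle_Q^{1/r'}\lesssim\av u^s\av v .
$$
The lower bound follows from this upper bound for $-s$, because
$\av v^2\le\av{vu^s}\av{vu^{-s}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $\nu=\nu_{\vec w}$, $N=m+1+\max_jp_j$ and
$\vec w_c=(w_1u_c^{-N},\dots,w_mu_c^{-N})$. Then $\nu_{\vec w_c}=\nu u_c^{-N}$.
By \eqref{components} and Lemma~\ref{weights},
\begin{align*}
\av{\nu u_c^{-N}}^{1/p}&\lesssim\av{\nu}^{1/p}\av{u_c}^{-N/p},\\
\av{(w_ju_c^{-N})^{1-p_j'}}^{1/p_j'}&\lesssim\av{w_j^{1-p_j'}}^{1/p_j'}\av{u_c}^{N/p_j}.
\end{align*}
The powers of $\av{u_c}$ cancel in the product, so
$\sup_c[\vec w_c]_{A_{\vec P}}<\infty$. We now use, in turn,
Lemma~\ref{average}, the bound \eqref{TAP} for $\vec w_c$, and H\"older's
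inequality in $c$ with exponents $p_j/p$:
\begin{align*}
\int_{\RN}|\Tpi(\ff)|^p\,\nu\,dx
&\lesssim\int_{\RM}\int_{\RN}|T(\ff^c)|^p\,\nu u_c^{-N}\,dx\,dc\\
&\lesssim\int_{\RM}\prod_{j=1}^m
\left(\int_{\RN}|f_j|^{p_j}w_j\,u_c^{-m-1}\,dx\right)^{p/p_j}dc\\
&\le\prod_{j=1}^m
\left(\int_{\RM}\int_{\RN}|f_j|^{p_j}w_j\,u_c^{-m-1}\,dx\,dc\right)^{p/p_j}.
\end{align*}
By \eqref{mass}, the last line equals $C_m\prod_j\|f_j\|_{L^{p_j}(w_j)}^p$.
\end{proof}

\section{Proof of Theorem \ref{weak}}\label{endpoint}

The same averaging, applied to \eqref{TCF}, yields a Coifman-Fefferman
inequality for the commutator.

\begin{theorem}\label{CF}
Let $0<p<\infty$, $1<q<\infty$ and $w\in A_q$. Then
$$
\|\Tpi(\ff)\|_{L^p(w)}\le C\prod_{j=1}^m\|b_j\|_{BMO}\,\|\Mlog(\ff)\|_{L^p(w)},
$$
where $C$ depends only on $T,m,n,p,q$ and an upper bound for $[w]_{A_q}$.
\end{theorem}

\begin{proof}
Normalize $\bb$ as in Section~\ref{strongsec}. Put $H=\Mlog(\ff)$,
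$N=mp+m+1$ and $w_c=wu_c^{-N}$. Lemma~\ref{weights}, applied to $w$ and to
$w^{1-q'}$, gives
$$
\av{w_c}\av{w_c^{1-q'}}^{q-1}\lesssim
\av{w}\av{u_c}^{-N}\,\av{w^{1-q'}}^{q-1}\av{u_c}^{N}\le[w]_{A_q}.
$$
Thus $w_c\in A_q$ uniformly in $c$. Next, by \eqref{JN},
$$
\av{|f_j^c|}\le|c_j-\av{b_j}|\,\av{|f_j|}+\av{|b_j-\av{b_j}|\,|f_j|}
\lesssim\av{u_c}\|f_j\|_{\Phi,Q}.
$$
Multiply over $j$, raise to the power $\delta=p/q$, and use
Lemma~\ref{weights} with $v=1$:
$$
\prod_{j=1}^m\av{|f_j^c|}^\delta\lesssim\av{u_c}^{m\delta}\inf_QH^\delta
\lesssim\av{u_c^{m\delta}H^\delta}.
$$
Hence $\mathcal M(\ff^c)^\delta\lesssim M(u_c^{m\delta}H^\delta)$. By
\eqref{TCF} and the boundedness of $M$ on $L^q(w_c)$,
$$
\int_{\RN}|T(\ff^c)|^pw_c
\lesssim\int_{\RN}M(u_c^{m\delta}H^\delta)^q\,w_c
\lesssim\int_{\RN}u_c^{mp}H^pw_c
=\int_{\RN}H^pw\,u_c^{-m-1}.
$$
Integrate in $c$, using Lemma~\ref{average} on the left and \eqref{mass} on
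the right.
\end{proof}

We turn to the maximal function. The covering argument below is that of
\cite{PPTT}. The estimate on a single cube, obtained there by an iteration
after sorting the cubes according to subsets of $\{1,\dots,m\}$, follows from
one use of Jensen's inequality.

\begin{theorem}\label{max}
If $\vec w\in A_{\vec1}$, then for all $t>0$
$$
\nu_{\vec w}\big(\{\Mlog(\ff)>t^m\}\big)\lesssim
\prod_{j=1}^m\left(\int_{\RN}\Phi^{(m)}\Big(\frac{|f_j|}{t}\Big)\,w_j\right)^{1/m}.
$$
\end{theorem}

\begin{proof}
Replacing $f_j$ by $f_j/t$, we may take $t=1$. Let $Q$ be a cube with
$\prod_j\|f_j\|_{\Phi,Q}>1$, and choose $0<a_j<\|f_j\|_{\Phi,Q}$ with
$\prod_ja_j=1$. Then
\begin{equation}\label{cube}
1<\av{\Phi(|f_j|/a_j)}\le\Phi(1/a_j)\,\av{\Phi(|f_j|)}.
\end{equation}
By symmetry, suppose that $a_1$ is the largest of the $a_j$. Then $a_1\ge1$
and $1/a_j\le a_1^{m-1}$. With $L=1+\log a_1$, it follows that
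$\Phi(1/a_1)=1/a_1$ and $\Phi(1/a_j)\le mL/a_j$. For $j\ge2$, \eqref{cube}
gives
$$
\av{\Phi^{(m)}(|f_j|)}\ge\av{\Phi(|f_j|)}\ge\frac{a_j}{mL}.
$$
For $j=1$ we use Jensen's inequality, \eqref{cube}, and the fact that
$\Phi(s)\ge Ls$ for $s\ge a_1$:
$$
\av{\Phi^{(m)}(|f_1|)}\ge\Phi^{(m-1)}\big(\av{\Phi(|f_1|)}\big)
\ge\Phi^{(m-1)}(a_1)\ge L^{m-1}a_1 .
$$
Multiplying, we get $\prod_j\av{\Phi^{(m)}(|f_j|)}\ge m^{1-m}$. Together with
\eqref{A1}, this shows that
\begin{equation}\label{onecube}
\nu_{\vec w}(Q)\lesssim|Q|\prod_{j=1}^m\big(\inf_Qw_j\big)^{1/m}
\lesssim\prod_{j=1}^m\left(\int_Q\Phi^{(m)}(|f_j|)\,w_j\right)^{1/m}.
\end{equation}

The set $\{\Mlog(\ff)>1\}$ is the union of all such cubes. If $E$ is a compact
subset of it, Vitali's lemma provides finitely many disjoint such cubes $Q_i$
with $E\subset\bigcup_i3Q_i$. By (W2),
$\nu_{\vec w}(E)\lesssim\sum_i\nu_{\vec w}(Q_i)$. Insert \eqref{onecube}, apply
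H\"older's inequality to the sum, and take the supremum over $E$.
\end{proof}

It remains to apply Theorem~\ref{CF} with one suitable weight. Building that
weight from a maximal function is the usual device of extrapolation theory; see
\cite{CGMP} for general results of this kind.

\begin{proof}[Proof of Theorem \ref{weak}]
Again we may take $t=1$. Let $\nu=\nu_{\vec w}\in A_1$, and put
$$
\Lambda=\prod_{j=1}^m\left(\int_{\RN}\Phi^{(m)}(|f_j|)\,w_j\right)^{1/m},
\qquad h=\Mlog(\ff)^{1/(2m)}.
$$
Theorem~\ref{max} with $t=\lambda^2$ and the submultiplicativity of
$\Phi^{(m)}$ give
$$
\nu(\{h>\lambda\})\lesssim\Phi^{(m)}(\lambda^{-2})\,\Lambda
\lesssim\max(\lambda^{-2},\lambda^{-4})\,\Lambda
\qquad(\lambda>0).
$$
Therefore
\begin{equation}\label{layer}
\int_{\RN}\min(h,h^6)\,\nu
=\int_0^16\lambda^5\,\nu(\{h>\lambda\})\,d\lambda
+\int_1^\infty\nu(\{h>\lambda\})\,d\lambda\lesssim\Lambda .
\end{equation}

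Since $h$ is bounded and $1+Mh=M(1+h)$, (W3) shows that $v=(1+Mh)^{1/2}$
satisfies $[v]_{A_1}\le C_n$. By \eqref{factor}, the weight
$$
W=\nu\,v^{-12}=\nu\,(1+Mh)^{-6}
$$
belongs to $A_{13}$, with a bound independent of $\ff$. Where $Mh\le1$ we have
$\nu\le2^6W$. Using (W2), Theorem~\ref{CF} with $p=3/m$, and the fact that
$h\le Mh$ almost everywhere, we obtain
\begin{align*}
\nu(\{|\Tpi(\ff)|>1\})
&\le\nu(\{Mh>1\})+2^6\int_{\RN}|\Tpi(\ff)|^{3/m}\,W\\
&\lesssim\int_{\{h>1/2\}}h\,\nu+\int_{\RN}\frac{h^6}{(1+h)^6}\,\nu
\lesssim\int_{\RN}\min(h,h^6)\,\nu .
\end{align*}
By \eqref{layer}, this proves \eqref{eq:weak}. The sharpness was shown in the
introduction.
\end{proof}

Finally, suppose only that each factor on the right of \eqref{eq:strong}, or of
\eqref{eq:weak}, is finite. In the second case this holds for every $t$ once it
holds for one. With the truncations \eqref{trunc}, the difference
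$\Tpi(\ff^{[k]})-\Tpi(\ff^{[l]})$ is a sum of $m$ terms. Each has one entry
equal to $f_j^{[k]}-f_j^{[l]}$, while the other entries are dominated by the
corresponding $|f_i|$. By the estimates just proved and dominated convergence,
$\Tpi(\ff^{[k]})$ is a Cauchy sequence in $\nu_{\vec w}$-measure. Its limit
defines $\Tpi(\ff)$, and the estimates pass to the limit by Fatou's lemma.

\end{document}
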